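\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\agw}{\alpha_{GW}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tar}{tar}
\DeclareMathOperator{\poly}{poly}

\title{Fault Tolerant Max-Cut:\\ Above 0.878 and Below the Goemans--Williamson Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fault tolerant Max-Cut we choose a cut, an adversary who sees it deletes $k$ vertices, and we collect the weight of the crossing edges that survive. Censor-Hillel, Marelly, Schwartz and Tonoyan gave a $(0.878-\epsilon)$-approximation for unweighted graphs and constant $k$. They asked whether the Goemans--Williamson ratio $\agw\approx0.87857$ can be reached, and what happens with weights or with more faults.

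We give a $0.87803$-approximation for arbitrary weights that runs in polynomial time for $k=O(\log n/\log\log n)$. We then show that $\agw$ cannot be reached. Under the Unique Games Conjecture, a ratio of $\agw-\delta_0$ is hard for an absolute constant $\delta_0>0$, already for one fault in an unweighted graph. The proof rests on a rigidity theorem for hyperplane rounding. Finally, under the Exponential Time Hypothesis, our range of $k$ is optimal up to the factor $\log\log n$.
\end{abstract}

\section{Introduction}

The random hyperplane algorithm \cite{GW} approximates Max-Cut within $\agw=0.878567\ldots$, and this is optimal under the Unique Games Conjecture \cite{Khot,KKMO,MOO}. Censor-Hillel, Marelly, Schwartz and Tonoyan \cite{CMST} introduced a fault tolerant version, in which an adversary deletes $k$ vertices and only the surviving crossing edges count. For constant $k$ they obtained the ratio $\agw$ against an \emph{oblivious} adversary, who knows only the distribution of the cut. Their main theorem concerns an \emph{adaptive} adversary, who sees the cut itself. It gives the ratio $0.878-\epsilon$ for constant $k$ and unweighted graphs.

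Three questions about this theorem are raised in \cite{CMST}. Can the ratio be raised to $\agw$? What can be done for weighted graphs? What can be done when $k$ grows? We address all three. The adversary is adaptive throughout.

\medskip\noindent\textbf{The Challenges.}
The algorithm of \cite{CMST} writes one objective for every way of failing $k$ high-degree vertices and calls an algorithm for Simultaneous Max-Cut. It therefore inherits the ratio of that algorithm and its restriction to constantly many objectives. It also uses local moves that are safe only for unit weights.

A lower bound faces three obstacles. Hyperplane rounding achieves $\agw$ in expectation against each fixed set of faults, so we must exploit its fluctuations and show that no other rounding avoids them. Next, a standard reduction allows different parts of the instance to be rounded independently, which averages the fluctuations away. Finally, in an unweighted graph, most neighbors of a vertex that meets a constant fraction of the edges have bounded degree, and such vertices help the algorithm \cite{FKL}.

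\subsection{Our Contributions}

\subparagraph*{Weighted Graphs and Many Faults.}
Our first result improves the main theorem of \cite{CMST} in the ratio, the class of graphs and the number of faults.

\begin{theorem}\label{thm:alg}
There is a randomized algorithm that, given a weighted graph and a number $k$, runs in time $2^{O(k\log k)}$ times a fixed polynomial in the input size and returns, with high probability, a $0.87803$-approximation for fault tolerant Max-Cut with $k$ faults.
\end{theorem}

The gain in the ratio is small, but less than $0.0006$ was available. It comes from the fact that the objectives of the adversary share a single quadratic part.

\subparagraph*{Hardness of Approximation.}
One would like to replace $0.87803$ by $\agw-\epsilon$. Our main result is that this is impossible, even in the simplest case.

\begin{theorem}\label{thm:hard}
There is an absolute constant $\delta_0>0$ with the following property. Assuming the Unique Games Conjecture and $NP\nsubseteq BPP$, for every fixed $k\ge1$, fault tolerant Max-Cut with $k$ faults on simple unweighted graphs has no polynomial time $(\agw-\delta_0)$-approximation.
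\end{theorem}

This answers the first question of \cite{CMST}, and it separates the adaptive adversary from the oblivious one. The main tool is Theorem~\ref{thm:rigid}: a threshold rounding scheme that achieves $\agw$ on every edge must be hyperplane rounding. The proof needs no computer assistance, but it uses compactness and gives no numerical value for $\delta_0$.

\subparagraph*{The Number of Faults.}
The exponential dependence on $k$ is necessary.

\begin{theorem}\label{thm:range}
When $k$ is part of the input, it is NP-hard to approximate fault tolerant Max-Cut on unweighted graphs within any ratio above $1/2$. Under the randomized Exponential Time Hypothesis, no such ratio is achievable in time $2^{o(k)}\poly(n)$.
\end{theorem}

\subsection{Related Work}

We know of no improvement on \cite{CMST} for this problem. For constantly many objectives, Simultaneous Max-Cut has a $0.878$-approximation \cite{BKKST}, building on \cite{BKS,RT}. We use the rounding function of \cite{BKKST}, but not the rest of its algorithm. Bhangale and Khot \cite{BK} proved that Simultaneous Max-Cut is Unique Games hard to approximate within $\agw-10^{-5}$. This is the closest predecessor of Theorem~\ref{thm:hard}. In that problem the objectives can be chosen freely, whereas ours must arise by deleting one vertex from one graph.

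For Max-Bisection, Brakensiek, Huang, Potechin and Zwick \cite{BHPZ} gave a computer-assisted integrality gap and a dictatorship test below $\agw$. Like them, we use Austrin's framework of configurations and threshold roundings \cite{Aus}. A proof of the Unique Games Conjecture has recently been announced \cite{OAI}. We keep the conjecture as a hypothesis. Other borrowed ideas are credited where they are used.

\subparagraph*{Paper Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:alg}, \ref{sec:hard} and~\ref{sec:range} prove the three theorems and can be read independently.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Cuts and Faults.}
The input is a graph $G=(V,E,w)$ with $n$ vertices and positive integer weights. A cut is a vector $x\in\{\pm1\}^V$. Its fault tolerant value is
\[
\varphi(x)=\min_{|F|\le k}\ \sum_{uv\in E(G-F)}w_{uv}\,\frac{1-x_ux_v}{2}.
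\]

\subparagraph*{The Goemans--Williamson Constants.}
By the definition of $\agw$, we have $\frac2\pi\arcsin\rho\le1-\agw+\agw\rho$ on $[-1,1]$, and the two sides are tangent at $\rho=-\beta$, where $\beta=0.689\ldots$. Put $\kappa=\frac2\pi\arcsin\beta$. Tangency gives
\begin{equation}\label{eq:gw}
1+\kappa=\agw(1+\beta),\qquad \agw=\frac{2}{\pi\sqrt{1-\beta^2}}.
\end{equation}

\subparagraph*{Configurations and Threshold Rounding.}
A \emph{configuration} is a triple $c=(b,b',\rho)=(\E x,\E x',\E xx')$, where $x,x'$ are random signs. The triple determines their joint law, and the configurations form a polytope. The \emph{Gaussian pair} of $c$ is the centered Gaussian vector $(X,X')$ with variances $1-b^2$, $1-b'^2$ and covariance $\rho-bb'$. For $|b|,|b'|<1$ and a function $r$ with values in $[-1,1]$, let
\[
\Gamma_r(c)=\E[\sgn(X+\theta)\sgn(X'+\theta')],
\]
where $\theta,\theta'\in[-\infty,\infty]$ are chosen so that the two signs have means $r(b)$ and $r(b')$. The following is the computer-assisted analysis of the rounding procedure of \cite{BKKST}.

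\begin{theorem}[\cite{BKKST}]\label{thm:bkkst}
Let $r_0(b)=0.79b+0.07b^3+0.14b^7$. Every configuration with $|b|,|b'|<1$ satisfies $1-\Gamma_{r_0}(c)\ge0.878(1-\rho)$.
\end{theorem}

This rounding does much better on an edge with one endpoint fixed.

\begin{observation}\label{obs:star}
For $b\in[-1,1]$ and $\sigma=\pm1$, we have $1+\sigma r_0(b)\ge0.93(1+\sigma b)$.
\end{observation}
\begin{proof}
Since $r_0$ is odd, take $\sigma=1$. For $b\le0$ we have $r_0(b)\ge b$. For $b\ge0$ the claim reads $1-2b+b^3+2b^7\ge0$, which follows from $b^3\ge1.2b-0.51$ and $2b^7\ge0.8b-0.43$.
\end{proof}

\section{A 0.87803-Approximation for Weighted Graphs}\label{sec:alg}

We split the graph into a light part, which faults hardly affect, and $O(k)$ stars. If the optimum comes almost entirely from the light part, hyperplane rounding suffices. Otherwise we round with $r_0$ and gain on the stars.

Fix a small constant $\delta\le1/10$ with $1/\delta$ an integer, and put $\gamma=\delta^3$ and $N=6k/\delta$. Terms $O(\delta)$ hide absolute constants. Other hidden constants may depend on $\delta$. As usual, we suppress the arbitrarily small numerical errors in solving semidefinite programs and sampling Gaussians.

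Let $x^*$ be an optimal cut and $T=\varphi(x^*)$. We may assume that $T>0$ and that no vertex is isolated. By trying all powers of two and rescaling, we may assume that $1/2<T\le1$. We then replace each $w_e$ by $\min\{w_e,1\}$. This raises the value of no cut and preserves the value of $x^*$.

\subsection{Heavy Vertices and the Main Algorithm}

For $H\subseteq V$ and $L\subseteq V\setminus H$, define
\[
\ell_h=\frac1N+\sum_{v\in L}w_{hv},\qquad a_{hv}=\frac{w_{hv}}{\ell_h}\qquad(h\in H,\ v\in L).
\]
The second part of the next lemma is in the spirit of the preprocessing in \cite{BKS}.

\begin{lemma}\label{lem:heavy}
In polynomial time we can find $H$ and $L$ such that:
\begin{enumerate}
\item $|H|\le N$, and $G-H$ has total weight at most $3$ and weighted degrees at most $\delta/k$;
\item $|V\setminus L|=O(N\log N)$, and $\sum_{h\in H}a_{hv}\le\gamma$ for every $v\in L$.
\end{enumerate}
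\end{lemma}
\begin{proof}
Scan the edges, giving each the largest load $y_e\le w_e$ that keeps the total load at both endpoints at most $\delta/k$. Let $H$ consist of the vertices whose load reaches $\delta/k$. Every edge of $G-H$ has $y_e=w_e$. Some cut contains half of the total load, and $k$ faults remove at most $\delta$ of it. Hence $\sum_ey_e\le2(T+\delta)\le3$, and $|H|\delta/k\le6$. This proves the first part.

Start with $L=V\setminus H$. While some $v\in L$ has $\sum_ha_{hv}>\gamma$, remove it from $L$ and update the $\ell_h$. Let $\Lambda=2N/\gamma$. The vertices $h$ with $\ell_h>\Lambda$ contribute at most $\gamma/2$ to this sum. So each removal lowers $\sum_h\ln\min\{\ell_h,\Lambda\}$ by at least $\gamma/2$. This potential ranges over an interval of length at most $N\ln(\Lambda N)$, so there are $O(N\log N)$ removals.
\end{proof}

For $x\in[-1,1]^V$, let
\[
q(x)=\sum_{uv\in E(G-H)}w_{uv}\frac{1-x_ux_v}2,\qquad
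s_h(x)=\sum_{v\in L}w_{hv}\frac{1-x_hx_v}2.
\]
Write $q^*=q(x^*)$ and $\mu=0.93(1-\delta)$. It is enough to control these $|H|+1$ quantities.

\begin{lemma}\label{lem:transfer}
Suppose that a cut $x$ agrees with $x^*$ outside $L$ and satisfies
\begin{equation}\label{eq:stars}
s_h(x)\ge\mu s_h(x^*)+\gamma\ell_h-\delta/N\qquad\text{for all }h\in H.
\end{equation}
Then $\varphi(x)\ge q(x)+\mu(T-q^*)-2\delta$.
\end{lemma}
\begin{proof}
Let $|F|\le k$. Call $h\in H$ \emph{damaged} if $\sum_{v\in F\cap L}a_{hv}>\gamma$. By Lemma~\ref{lem:heavy}, at most $|F\cap L|$ vertices are damaged. So the set $F'$ consisting of $F\setminus L$ and the damaged vertices has size at most $k$. The edges that meet $H$, cross $x^*$ and avoid $F'$ therefore weigh at least $T-q^*$.

Those among them with no endpoint in $L$ also cross $x$ and avoid $F$. The others weigh $\sum_{h\in H\setminus F'}s_h(x^*)$. Each such $h$ is undamaged and outside $F$, so its edges to $L\setminus F$ that cross $x$ weigh at least $s_h(x)-\gamma\ell_h\ge\mu s_h(x^*)-\delta/N$. Thus $x$ keeps weight at least $\mu(T-q^*)-\delta$ on edges meeting $H$. In $G-H$ it keeps at least $q(x)-\delta$.
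\end{proof}

The next lemma is proved in Section~\ref{sec:round}.

\begin{lemma}\label{lem:round}
Given $x^*$ outside $L$, we can compute in time $2^{O(N\log N)}\poly$ a list of cuts that agree with $x^*$ outside $L$. With high probability, one of them satisfies \eqref{eq:stars} and $q(x)\ge0.878q^*-O(\delta)$.
\end{lemma}

To compare cuts without trying $n^k$ fault sets, we use the sampling argument of Skowron and Faliszewski \cite{SF}.

\begin{lemma}\label{lem:eval}
In time $2^{O(k)}\poly$ we can compute, with exponentially small error probability, a number between $\varphi(x)$ and $(1+\delta)\varphi(x)$.
\end{lemma}
\begin{proof}
Repeat up to $k$ times: choose a surviving crossing edge in proportion to its weight, and fail a random endpoint. Let $F^*$ be a worst fault set. Suppose that all choices so far lie in $F^*$ and that the surviving weight exceeds $(1+\delta)\varphi(x)$. Then at least a $\delta/2$ share of that weight meets $F^*$, so the next choice is a new vertex of $F^*$ with probability at least $\delta/4$. A run thus ends with weight at most $(1+\delta)\varphi(x)$ with probability at least $(\delta/4)^k$. Return the smallest weight found in $(4/\delta)^k\poly$ runs.
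\end{proof}

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{A $0.87803$-approximation}\label{alg:main}
\For{each guess of the scale of $T$}{
 Compute $H$ and $L$, and skip the guess if the bounds of Lemma~\ref{lem:heavy} fail\;
 Record a Goemans--Williamson cut of $G-H$, extended arbitrarily to $H$\;
 For each assignment to $V\setminus L$, record the cuts of Lemma~\ref{lem:round}\;
}
\Return the recorded cut with the largest estimate from Lemma~\ref{lem:eval}\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Algorithm~\ref{alg:main} has the stated running time. Consider the correct guesses. If $q^*\ge0.9994T$, then the Goemans--Williamson cut has value at least $0.87856q^*-\delta\ge0.878032T-\delta$. Otherwise, Lemmas~\ref{lem:transfer} and~\ref{lem:round} give a cut of value at least
\[
0.878q^*+0.93(T-q^*)-O(\delta)\ge0.878031T-O(\delta).
\]
The final selection loses a factor of $1+\delta$. Since $T>1/2$, a small enough $\delta$ proves the theorem.
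\end{proof}

\begin{remark}
The gain does not come from further digits of the constant in Theorem~\ref{thm:bkkst}. If that theorem holds with a constant $\alpha_0<\agw$, then averaging our two bounds with weights $0.05$ and $0.95$ gives the ratio $\alpha_0+0.05(\agw-\alpha_0)-O(\delta)$.
\end{remark}

\subsection{Rounding All Stars at Once}\label{sec:round}

The relaxation has variables $b\in\R^L$ and $X\in\R^{L\times L}$. It requires that $X_{vv}=1$, that $X\succeq bb^\top$, and that each $(b_u,b_v,X_{uv})$ is a configuration. Substituting $b_v$ for $x_v$ and $X_{uv}$ for $x_ux_v$ gives affine functions $q(b,X)$ and $s_h(b)$. We guess $q^*$ from below to within $\delta$, and each $s_h(x^*)$ from below to within $\gamma\ell_h$. There are $2^{O(N)}$ guesses, and we impose them as lower bounds. For the correct guess, $x^*$ gives a feasible point, and every feasible point satisfies
\begin{equation}\label{eq:sdp}
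q(b,X)\ge q^*-\delta,\qquad s_h(b)\ge s_h(x^*)-\gamma\ell_h.
\end{equation}
For $v\in L$, let $\pi_v=\frac1{12}d_{G-H}(v)+\frac1{2N}\sum_ha_{hv}$, where $d_{G-H}$ is the weighted degree. Then $\pi_v>0$ and $\sum_v\pi_v\le1$. Let $\Pi$ be the diagonal matrix with entries $\sqrt{\pi_v}$.

We need a feasible point with weak correlations. These are usually obtained by conditioning in a hierarchy \cite{BRS,RT,GS}. We use subspace enumeration, as in \cite{ABS}, together with an energy increment.

\begin{lemma}\label{lem:flat}
For $K\ge1$, we can list feasible points in time $2^{O(K)}\poly$ so that one of them has $\Pi(X-bb^\top)\Pi=C_1+C_2$, where $C_1,C_2\succeq0$, $\|C_1\|\le2/K$ and $\tr C_2\le6\gamma$.
\end{lemma}
\begin{proof}
Write $C=\Pi(X-bb^\top)\Pi$ and $z^*=\Pi x^*|_L$, so that $|z^*|\le1$. We maintain an orthogonal projection $P$, initially $0$. In each round, we guess from a net a point $z$ in the range of $P$ with $|z-Pz^*|^2\le\gamma$. For this round we add the constraint
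\[
\tr(P\Pi X\Pi)-2\langle z,\Pi b\rangle+|z|^2\le\gamma.
\]
Its left side equals $\tr(PC)+|P\Pi b-z|^2$. So $x^*$ remains feasible, and all feasible points have $\tr(PC)\le\gamma$.

Consider the zero-sum game with payoff $\langle M,\Pi X\Pi\rangle-\tr M/K$, in which the minimizer picks a feasible point and the maximizer picks $0\preceq M\preceq I-P$. The payoff is affine in each argument and both strategy sets are given by semidefinite constraints. Solving the game approximately, in polynomial time, gives one of two outcomes.

\emph{A feasible point has payoff at most $2\gamma$ against every $M$.} Then $(I-P)C(I-P)\preceq I/K+Z$ for some $Z\succeq0$ with $\tr Z\le2\gamma$. Hence
\[
C\preceq2PCP+2(I-P)C(I-P)\preceq2I/K+(2PCP+2Z).
\]
The positive part $C_2$ of $C-2I/K$ thus has trace at most $6\gamma$. We output the point, with $C_1=C-C_2$.

\emph{Some $M$ has payoff at least $\gamma$ against every feasible point.} Then $1\ge\langle z^*,Mz^*\rangle\ge\gamma+\tr M/K$. The eigenvectors of $M$ with eigenvalue at least $\gamma/2$ span a space of dimension at most $2K/\gamma$, orthogonal to the range of $P$. The projection of $z^*$ on it has squared length at least $\gamma/2$. We add this space to the range of $P$ and start a new round.

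With correct guesses the second outcome occurs at most $2/\gamma$ times, so $P$ always has rank $O(K)$. We abandon branches that are infeasible or exceed these bounds. This leaves $2^{O(K)}$ branches.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Take $K$ to be a large constant times $N\log N$. We round every listed point, and analyze the one promised by Lemma~\ref{lem:flat}.

\emph{Threshold rounding.} Let $b'=(1-\delta)b$, let $X'_{uv}=(1-\delta)^2X_{uv}$ for $u\ne v$, and let $X'_{vv}=1$. This amounts to resampling each sign uniformly with probability $\delta$, so all triples remain configurations. We have
\[
X'-b'b'^\top=(1-\delta)^2(X-bb^\top)+(2\delta-\delta^2)I.
\]
This is the covariance of a sum $\xi^1+\xi^2+\xi^3$ of independent centered Gaussian vectors, where $\Pi\xi^i$ has covariance $(1-\delta)^2C_i$ for $i=1,2$, and $\xi^3$ has independent coordinates of variance at least $\delta$. For $v\in L$ let $\tilde x_v=\sgn(\xi^1_v+\xi^2_v+\xi^3_v+\theta_v)$, with $\theta_v$ chosen so that $\E\tilde x_v=r_0(b'_v)$. Outside $L$ let $\tilde x=x^*$. Theorem~\ref{thm:bkkst}, Observation~\ref{obs:star} and \eqref{eq:sdp} give $\E q(\tilde x)\ge0.878q^*-O(\delta)$. Since $s_h(b')=(1-\delta)s_h(b)+\frac\delta2(\ell_h-1/N)$, they also give
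\begin{equation}\label{eq:mean}
\E s_h(\tilde x)\ge0.93\,s_h(b')\ge\mu s_h(x^*)+(0.4\delta-\gamma)\ell_h-\delta/N.
\end{equation}

\emph{A concentrated fractional cut.} The algorithm samples only $\xi^1$ and computes $y=\E[\tilde x\mid\xi^1]$. For the analysis, let $y'=\E[\tilde x\mid\xi^1,\xi^2]$. Conditional independence gives $\E q(y')=\E q(\tilde x)$. Because of $\xi^3$, the coordinate $y'_v$ is a $\delta^{-1/2}$-Lipschitz function of $\xi^1_v+\xi^2_v$. Therefore
\[
\E|q(y)-q(y')|\le6\,\E\sum_v\pi_v|y_v-y'_v|\le6\sqrt{\tr C_2/\delta}=O(\delta).
\]
As $0\le q(y)\le3$, we have $q(y)\ge\E q(y)-3\delta\ge0.878q^*-O(\delta)$ with probability at least $\delta/(1+\delta)$.

Next, $\E s_h(y)=\E s_h(\tilde x)$. As a function of the standard Gaussian vector that generates $\xi^1$, the sum $\sum_va_{hv}y_v$ has squared Lipschitz constant at most
\[
\frac{\|C_1\|}{\delta}\sum_v\frac{a_{hv}^2}{\pi_v}\le\frac{4N}{\delta K},
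\]
because $a_{hv}\le2N\pi_v$ and $\sum_va_{hv}\le1$. By Gaussian concentration and the choice of $K$, it is within $\gamma$ of its mean except with probability $\delta/(2N)$. So with probability at least $\delta/3$, the bound on $q(y)$ holds and $s_h(y)\ge\E s_h(\tilde x)-\gamma\ell_h$ for all $h$. Repetition amplifies this probability.

\emph{An integral cut.} We follow Beck and Fiala \cite{BF}. Greedily split $L$ into $1/\delta$ classes so that the edges inside classes weigh at most $3\delta$ in total, and omit these edges from $q$. Now $q$ is affine in the variables of any one class.

Round the classes in turn. Call $h$ \emph{active} if $a_{hv}$ sums to more than $\gamma$ over the fractional variables of the current class. By Lemma~\ref{lem:heavy}, there are fewer active vertices than fractional variables. So we can move these variables along a line that preserves $\sum_va_{hv}y_v$ for every active $h$. We move in a direction that does not lower $q$, until another variable reaches $\pm1$, and repeat.

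Each sum $\sum_va_{hv}y_v$ changes by at most $2\gamma$ per class. Hence $s_h$ changes by at most $\delta^2\ell_h$ in total, and the true $q$ drops by at most $3\delta$. Since $0.4\delta\ge3\gamma+\delta^2$, inequality \eqref{eq:mean} yields \eqref{eq:stars}.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

The hard graph contains a high-degree \emph{hub} and, separately, a \emph{decoy} star. The adversary can fail either center, so the contribution of the hub is capped by the size of the decoy. Under hyperplane rounding this contribution fluctuates, and the cap lowers its mean. We first show that a rounding with ratio $\agw$ has no alternative to hyperplanes. We then design the neighbors of the hub, combine everything into a finite test, and give the reduction.

Fix a countable dense set $B\subset(-1,1)$ containing $\pm\beta$, $\pm\beta^2$ and $\pm\sqrt\beta$. A configuration is \emph{admissible} if its law has full support and $\rho<bb'$. This is an open condition, and it makes the Gaussian pair nondegenerate. With $\Phi$ the standard normal distribution function, put
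\[
r_t(b)=2\Phi\Bigl(\frac{tb}{\sqrt{1-b^2}}\Bigr)-1,\qquad h(t)=r_t(\beta).
\]
Thus $r_t(b)$ is the mean of $\sgn(X+tb)$ for $X\sim N(0,1-b^2)$. Taking $t$ to be a standard Gaussian gives hyperplane rounding. In that case, the identity $\E[\sgn Y\sgn Y']=\frac2\pi\arcsin\E[YY']$ for jointly Gaussian $Y,Y'\sim N(0,1)$ gives
\begin{equation}\label{eq:hyper}
\E\,\Gamma_{r_t}(b,b',\rho)=\tfrac2\pi\arcsin\rho,\qquad \E|h(t)|=\E\,r_t(\sqrt\beta)^2=\kappa.
\end{equation}
These expectations depend only on the law of $|t|$.

\subsection{Hyperplane Rounding Is Rigid}

\begin{theorem}\label{thm:rigid}
Let $r$ be a random element of $[-1,1]^B$ such that $\E\,\Gamma_r(c)\le1-\agw+\agw\rho$ for every admissible $c=(b,b',\rho)\in B^3$. Then almost surely $r=r_t$ on $B$, where $|t|$ is distributed as the absolute value of a standard Gaussian.
\end{theorem}

We start from the sphere, as Feige and Schechtman \cite{FS} do. We need an inequality for one exact angle, with an exponentially small error and a stability term.

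\begin{lemma}\label{lem:sphere}
Let $p,p'\in\R^2$ be the first two coordinates of a uniformly random pair of unit vectors in $\R^d$ with inner product $\beta$. Let $M_s=\int_{|z|\le s}|z_1|\,dz$. There is an absolute constant $c_0>0$ such that, for $0<s\le1/3$, all large $d$ and all measurable $f:\R^2\to[-1,1]$,
\[
-\E f(p)f(-p')\le\kappa+e^{-c_0d}-(1-7s^2)^{d/2}\Bigl(M_s^2-\Bigl|\int_{|z|\le s}f(z)z\,dz\Bigr|^2\Bigr).
\]
\end{lemma}
\begin{proof}
Split $f$ into its odd and even parts. The left side is $\E f_o(p)f_o(p')-\E f_e(p)f_e(p')$.

\emph{The even part.} We use standard facts on spherical harmonics \cite{AH}. The operator that averages over inner product $\beta$ has eigenvalues $P_j$, where $P_0=1$, $P_1=\beta$ and
\[
(j+d-2)P_{j+1}=(2j+d-2)\beta P_j-jP_{j-1}.
\]
If $P_j\ge P_{j-1}/2>0$ and $j\le d/20$, then $P_{j+1}\ge(\beta-2j/(d-2))P_j\ge P_j/2$. So $P_j>0$ for $j\le d/20$. Laplace's formula states that $P_j=\E(\beta+i\sqrt{1-\beta^2}\,w)^j$, where $w$ is a coordinate of a random unit vector in $\R^{d-1}$. For $j>d/20$ it gives
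\[
|P_j|\le\Pr[|w|>1/2]+\bigl(\beta^2+(1-\beta^2)/4\bigr)^{j/2}=e^{-\Omega(d)}.
\]
Hence $\E f_e(p)f_e(p')\ge-e^{-\Omega(d)}$.

\emph{The odd part.} The event $\mathcal E=\{|p|,|p'|\le1/3\}$ has probability $1-e^{-\Omega(d)}$. A $2\times2$ corner $O$ of a random orthogonal matrix has density proportional to $\det(I-O^\top O)^{(d-5)/2}$ \cite{Eaton}. So on $\mathcal E$ the density of $(p,p')$ is
\[
\psi=Z_d\,\Theta^{(d-5)/2},\qquad
\Theta=\frac{(1-|p|^2)(1-|p'|^2)-(\beta-p\cdot p')^2}{1-\beta^2}.
\]
Here $Z_d\ge\pi^{-2}$, since $\Theta\le1$ on the support, which has volume at most $\pi^2$. For $|p|,|p'|\le s$ we have $\Theta\ge1-2s^2/(1-\beta)\ge1-7s^2$. For fixed lengths $|p|$ and $|p'|$, the density increases with $p\cdot p'$ on $\mathcal E$. If both lengths are at most $s$ and $d$ is large, its derivative in $p\cdot p'$ is at least $\lambda=(1-7s^2)^{d/2}$. Thus
\[
\psi\,\mathbf 1_{\mathcal E}-\lambda\,(p\cdot p')\,\mathbf 1_{|p|,|p'|\le s}
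\]
is nondecreasing in $p\cdot p'$ on each pair of circles about the origin.

By the rearrangement inequality on the circle \cite{BT}, the integral of two mean-zero $\pm1$-valued functions against such a kernel is largest when both equal $\sgn z_1$. The same bound holds for odd $[-1,1]$-valued functions, which are averages of odd $\pm1$-valued ones. Integrating over the radii gives
\[
\E[f_o(p)f_o(p')\mathbf 1_{\mathcal E}]-\lambda\Bigl|\int_{|z|\le s}f(z)z\,dz\Bigr|^2
\le\E[\sgn p_1\sgn p'_1\,\mathbf 1_{\mathcal E}]-\lambda M_s^2.
\]
Since $\E[\sgn p_1\sgn p'_1]=\kappa$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For measurable $\Psi:(-1,1)\times\R\to[-1,1]$, let $K_\Psi(c)$ be the mean of $\Psi(b,X)\Psi(b',X')$ over the Gaussian pair of $c$. Let $\Psi_t(b,x)=\sgn(x+tb)$, and let $\Psi_{\pm\infty}(b,x)=\pm\sgn b$.

\textbf{Step 1: passing to all biases.} Let $\nu$ be Lebesgue measure on $(-1,1)$ plus a finite measure on $B$ that charges every point of $B$. Enumerate $B$, and let $[b]_j$ be the nearest point to $b$ among the first $j$. Let $\Psi^{(j)}(b,\cdot)$ be the nondecreasing threshold function with mean $r([b]_j)$ under $N(0,1-b^2)$.

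The law of the normalized Gaussian pair is continuous in total variation at each admissible $c$. So $K_{\Psi^{(j)}}(c)-\Gamma_r([b]_j,[b']_j,[\rho]_j)\to0$ uniformly in $r$, and $\limsup_j\E K_{\Psi^{(j)}}(c)\le1-\agw+\agw\rho$.

The unit ball of $L^\infty(\nu\otimes dx)$ is compact and metrizable in the weak-$*$ topology. Along a subsequence, $\Psi^{(j)}$ therefore converges in law to a random $\Psi$. Fix $\rho$ and a measurable set $J$ of pairs $(b,b')$ that are admissible with $\rho$. The map $\Psi\mapsto\int_JK_\Psi\,d\nu^2$ is weak-$*$ continuous on the ball. Indeed, it integrates $\Psi\otimes\Psi$ against an $L^1$ kernel, and such a kernel is an $L^1$ limit of finite sums of products. Letting $J$ vary, taking $\rho$ rational, and then using continuity in $\rho$, we obtain
\begin{equation}\label{eq:ae}
\E K_\Psi(b,b',\rho)\le1-\agw+\agw\rho
\quad\text{for $\nu^2$-a.e.\ $(b,b')$ and all admissible $\rho$.}
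\end{equation}
At $\rho=-\beta$ the right side is $-\kappa$. Each $b\in B$ is an atom of $\nu$ and has $[b]_j=b$ eventually. So the means of the functions $\Psi(b,\cdot)$, $b\in B$, have the same joint law as $r$, and it suffices to identify $\Psi$.

\textbf{Step 2: small biases.} Let $L$ be the length of an independent standard Gaussian vector in $\R^{d-1}$. Apply Lemma~\ref{lem:sphere} to $f(z)=\Psi(z_1,Lz_2)$. Except with probability $e^{-\Omega(d)}$, we have $|p_1|,|p'_1|\le0.1$, and then $(p_1,-p'_1,-\beta)$ is admissible. Given $p_1,p'_1$, rotation invariance shows that $(Lp_2,-Lp'_2)$ is its Gaussian pair. So \eqref{eq:ae} gives $-\E f(p)f(-p')\ge\kappa-e^{-\Omega(d)}$, where the expectation includes $\Psi$ and $L$. For a small enough fixed $s\le0.1$, the lemma yields
\begin{equation}\label{eq:def}
\E\Bigl[M_s-\Bigl|\int_{|z|\le s}f(z)z\,dz\Bigr|\Bigr]\le e^{-\Omega(d)}.
\end{equation}
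The bracket equals $\min_{|e|=1}\int_{|z|\le s}(|e\cdot z|-f(z)\,e\cdot z)\,dz$, whose integrand is nonnegative. Fix an integer $j\ge1$. If $L\ge2j/s$, substituting $(b,x)=(z_1,Lz_2)$ shows that the bracket is at least $L^{-2}I_j$, where
\[
I_j=\min_{|e|=1}\int_{|b|\le s/2,\ |x|\le j}\bigl(|e_1b+e_2x|-\Psi(b,x)(e_1b+e_2x)\bigr)\,db\,dx.
\]
Now $I_j$ depends on neither $d$ nor $L$, and $L^2/d\to1$ in probability. Letting $d\to\infty$ in \eqref{eq:def} gives $I_j=0$ almost surely, for every $j$. Hence $\Psi$ is the sign of a linear form, Lebesgue-a.e.\ on the strip $|b|<s/2$. Replacing $\Psi(b,x)$ by $\Psi(b,-x)$ changes neither $K_\Psi$ nor the means. So we may assume that $\Psi=\Psi_t$ a.e.\ on this strip, for a random $t\in[-\infty,\infty]$.

\textbf{Step 3: the law of $t$.} By continuity, \eqref{eq:ae} holds for $\Psi_t$ at all nonzero $b,b'\in(-s/2,s/2)$. Fix unit vectors $e,e'\in\R^2$ with $e\cdot e'=-\beta$, and a radius $0<a<s/2$. Let $v$ be uniform on the circle of radius $a$, and let $g\sim N(0,I-vv^\top)$. Given $v$, the Gaussian pair of $(v\cdot e,v\cdot e',-\beta)$ is $(g\cdot e,g\cdot e')$. For each $t$ the direction of $g+tv$ is uniform, so $K_{\Psi_t}$ averages to $-\kappa$ over $v$.

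Thus \eqref{eq:ae} is tight at $\rho=-\beta$ for almost every $v$, and its two sides have the same derivative in $\rho$ there. The derivative of $\E[\sgn(X+\theta)\sgn(X'+\theta')]$ in the covariance is four times the density of $(X,X')$ at $(-\theta,-\theta')$. Consequently,
\[
\agw=\frac{2}{\pi\sqrt{1-\beta^2}\sqrt{1-a^2}}\ \E\exp\Bigl(-\frac{t^2a^2}{2(1-a^2)}\Bigr).
\]
By \eqref{eq:gw}, $\E e^{-ut^2/2}=(1+u)^{-1/2}$ for all small $u>0$. Uniqueness of Laplace transforms shows that $t$ is finite and that $|t|$ has the claimed law.

\textbf{Step 4: large biases.} Suppose that $\Psi(b',\cdot)=\Psi_t(b',\cdot)$ almost surely, for Lebesgue-a.e.\ $|b'|<a$. We claim the same for $\nu$-a.e.\ $|b|<\min\{1,a/\beta\}$.

The configuration $(b,-\beta b,-\beta)$ is admissible. Its Gaussian pair has $X'=-\beta X+Z$, with $Z\sim N(0,1-\beta^2)$ independent of $X$. Put $Y=X+tb$, so that $\Psi_t(-\beta b,X')=\sgn(Z-\beta Y)$. For $\nu$-a.e.\ $b$, we may let $b'\to-\beta b$ in \eqref{eq:ae} through biases at which $\Psi=\Psi_t$. This gives
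\[
\kappa\le-\E[\Psi(b,X)\sgn(Z-\beta Y)]=\E[\Psi(b,X)h(Y)].
\]
By Step 3, $|Y|$ is the absolute value of a standard Gaussian, so $\E|h(Y)|=\kappa$. Since $h(Y)$ has the sign of $Y$, this forces $\Psi(b,X)=\sgn Y$ almost surely, as claimed. Finitely many applications of the claim cover $(-1,1)$, including all atoms in $B$.
\end{proof}

\subsection{The Neighbors of the Hub}

Each neighbor of the hub will have $D$ further neighbors, and it can join the side opposite to their majority. We must make the gain from this choice smaller than the loss at its single edge to the hub. The gain is governed by a sum of arcsines, as in local improvement for bounded-degree Max-Cut \cite{FKL,HK}; see also \cite{BGH}. We make this sum small.

\begin{lemma}\label{lem:gadget}
For every $\epsilon>0$ there are an odd $D$ and a random $\xi\in\{\pm1\}^D$ with full support and $\E\xi_i=-\beta$, with the following property. Let $Z$ be a centered Gaussian vector with the covariance of $\xi$, let $Y$ be an independent standard Gaussian, and let $\Sigma=\sum_i\sgn(Z_i-\beta Y)$. Then
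\[
\E|\Sigma|\le\kappa D+\epsilon\qquad\text{and}\qquad\Pr[\sgn\Sigma\ne-\sgn Y]\le\epsilon.
\]
\end{lemma}
\begin{proof}
\emph{One block.} Let $p$ be a large prime. Choose $\psi:\mathbb F_p\to(-1,1)$ with mean $-\beta$ and variance $\sigma(1-\beta^2)$. By taking almost all values near $\pm1$, we can make $\sigma<1$ as close to $1$ as we like. Draw $\omega_0\in\mathbb F_p$ and $\omega\in(\mathbb F_p\setminus\{0\})^m$ uniformly. Given these, draw independent signs $\xi_c$, $c\in\mathbb F_p^m$, with means $\psi(\omega_0+c\cdot\omega)$.

Adding a uniform nonzero element acts on mean-zero functions on $\mathbb F_p$ as multiplication by $-1/(p-1)$. So for $c\ne c'$ at Hamming distance $j$, the correlation of $\xi_c$ and $\xi_{c'}$ is $W_{cc'}=\sigma(-1/(p-1))^j$. Write $\arcsin u=\sum_{l\text{ odd}}a_lu^l$, where $a_l\ge0$ and $\sum a_l=\pi/2$. Then
\[
\sum_{c'}\arcsin W_{cc'}=\frac\pi2-\arcsin\sigma+\sum_{l\text{ odd}}a_l\sigma^l\bigl(1-(p-1)^{1-l}\bigr)^m.
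\]
Given $\eta>0$, choose first $p$ and $\psi$, and then $m$, so that this is at most $\eta$. Let $D_0=p^m$, and let $v(y)$ be the variance of $\sum_c\sgn(Z_c-\beta y)$. Then $v(0)\le\eta D_0$. By continuity, $v(y)\le2\eta D_0$ for $|y|\le y_0$, for some $0<y_0\le1$. In this range $|h(y)|\ge|y|/2$.

\emph{Many blocks.} Concatenate $J$ independent blocks, where $J$ is odd and large, so $D=JD_0$. We have $\E[\Sigma\mid Y]=-Dh(Y)$, and the second claim follows from the law of large numbers. Put $\Delta=\Sigma+Dh(Y)$. Since $|\Sigma|=-\Sigma\sgn Y+2(\Sigma\sgn Y)_+$, we have
\[
\E|\Sigma|-\kappa D\le2\,\E\bigl(|\Delta|-D|h(Y)|\bigr)_+ .
\]
We use the bound $(|\Delta|-u)_+\le\min\{|\Delta|,\Delta^4/u^3\}$ for $u>0$. Uniformly in $y$ we have $\E[\Delta^4\mid Y=y]=O_{D_0}(J^2)$, so the contribution of $|Y|>y_0$ tends to $0$ as $J\to\infty$. For $|y|\le y_0$ and large $J$, the conditional variance of $\Delta$ is at most $2\eta D$, and its fourth moment is at most $3(2\eta D)^2+J(2D_0)^4\le13\eta^2D^2$. With $u=D|y|/2$, this range contributes at most
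\[
\frac8D\int_0^\infty\min\Bigl\{\sqrt{2\eta D},\frac{13\eta^2D^2}{u^3}\Bigr\}\,du=O(\eta).
\]
Take $\eta$ small enough.
\end{proof}

Let $\epsilon_0=\E(|h(t)|-\beta)_+>0$ for a standard Gaussian $t$, and fix $D$ and $\xi$ from Lemma~\ref{lem:gadget} with $\epsilon=\epsilon_0/4$. Let $x$ be an independent sign of mean $\beta$. The \emph{satellite distribution} is the law of $(y_i)=(x\xi_i)$. It has full support and $\E y_i=-\beta^2$. Its covariance is that of $(Z_i-\beta X)$, with $X\sim N(0,1-\beta^2)$ independent of $Z$.

\subsection{A Finite Test with a Gap}

A \emph{Gaussian strategy} is a family of measurable functions $g_b:\R^R\to\{\pm1\}$, $b\in B$, in some dimension $R$. Let $\mathcal D$ be a distribution on $\{\pm1\}^j$ with means $b_1,\dots,b_j\in B$. To \emph{run} the strategy on $\mathcal D$, draw a $j\times R$ matrix whose columns are independent centered Gaussians with the covariance of $\mathcal D$, and apply $g_{b_i}$ to row $i$. The \emph{profile} of the strategy lists:
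\begin{itemize}
\item the mean $r(b)$ of the output of $g_b$, for each $b\in B$;
\item the mean $K(c)$ of the product of the two outputs, for each admissible $c\in B^3$;
\item $A=\E|\Sigma|$ and $M=\E\sgn\Sigma$, where $\Sigma$ is the sum of the outputs on the satellite distribution.
\end{itemize}
Let $\mathcal K$ be the closure of the set of profiles in the product topology. It is compact and metrizable. We use Borell's inequality and its robust form for two sets. Both are stated here for negative correlation, which follows from the usual statements by reflecting and complementing one set.

\begin{theorem}[\cite{Bor,MN}]\label{thm:borell}
Fix an admissible $c=(b,b',\rho)$. Every Gaussian strategy satisfies $K(c)\ge\Gamma_r(c)$. Suppose that along a sequence of strategies, of arbitrary dimensions, $K(c)-\Gamma_r(c)\to0$ while $r(b),r(b')$ stay bounded away from $\pm1$. Then $g_{b'}$ agrees with the sign of an affine function with probability tending to $1$.
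\end{theorem}

For a probability measure $P$ on $\mathcal K$, a bar denotes the mean under $P$. We define a pair test for each admissible $c\in B^3$, and two further tests. Each has a value and a target.
\[
\begin{array}{l|l|l}
\text{test}&\val(P)&\tar\\\hline
\text{pair test }c&\frac12(1-\bar K(c))&\frac12(1-\rho)\\[3pt]
\text{product test}&\frac12\bigl(1-\bar r(\sqrt\beta)\,\bar r(-\sqrt\beta)\bigr)&\frac12(1+\beta)\\[3pt]
\text{satellite test}&\frac12(D+\bar A)+\frac12\bigl(1+\min\{|\bar M|,\beta\}\bigr)&\frac12(D+1)(1+\beta)
\end{array}
\]
The product test prevents different parts of an instance from using different values of $t$. It can do so at no cost because independent signs with means $\pm\sqrt\beta$ already have the critical product mean $-\beta$.

\begin{lemma}\label{lem:gap}
There are $\delta_0>0$ and finitely many tests, including the satellite test, with weights $\lambda_i>0$, such that $\sum_i\lambda_i\val_i(P)\le(\agw-2\delta_0)\sum_i\lambda_i\tar_i$ for every $P$.
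\end{lemma}
\begin{proof}
We claim that no random $P$ satisfies $\E\val_i(P)\ge\agw\tar_i$ for all tests. This implies the lemma. Indeed, the laws of $P$ form a compact convex set, on which each $\E\val_i$ is continuous and affine. So finitely many of the inequalities are already inconsistent. A separating hyperplane gives $\lambda_i\ge0$ with $\max_P\sum_i\lambda_i(\val_i(P)-\agw\tar_i)<0$. A small perturbation makes these weights, and that of the satellite test, positive.

Suppose that such a random $P$ exists, and draw a point of $\mathcal K$ from it. The pair tests and Theorem~\ref{thm:borell} give the hypothesis of Theorem~\ref{thm:rigid}. So $r=r_t$, where $|t|$ is the absolute value of a standard Gaussian. Since $r_t$ is odd, the product test and \eqref{eq:hyper} give
\[
\E\,\bar r(\sqrt\beta)^2\ge\kappa=\E\,r(\sqrt\beta)^2.
\]
So $r(\sqrt\beta)$ has zero variance given $P$. It is strictly increasing in $t$, and therefore $P$ determines $t$.

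Let $c=(\beta,-\beta^2,-\beta)$. We have $K(c)\ge\Gamma_r(c)$ and $\E K(c)\le-\kappa=\E\,\Gamma_r(c)$, so $K(c)=\Gamma_r(c)$ almost surely. Take strategies whose profiles converge to the sampled point. By Theorem~\ref{thm:borell}, their functions $g_{-\beta^2}$ approach halfspaces with mean $r_t(-\beta^2)$. By rotation invariance, $A$ and $M$ are thus the means, given $t$, of $|\Sigma|$ and $\sgn\Sigma$ for
\[
\Sigma=\sum_i\sgn(Z_i-\beta X-t\beta^2)=\sum_i\sgn(Z_i-\beta Y),\qquad Y=X+t\beta.
\]
In particular $\bar A=A$ and $\bar M=M$.

The bounds of Lemma~\ref{lem:gadget} depend only on the law of $|Y|$, so they apply here. As $\E[\sgn Y\mid t]=h(t)$, they give $\E A\le\kappa D+\epsilon$ and $\E|M+h(t)|\le2\epsilon$. Hence $\E\min\{|M|,\beta\}\le\kappa-\epsilon_0+2\epsilon$. The expected value of the satellite test is therefore at most
\[
\tfrac12(D+1)(1+\kappa)-\tfrac12(\epsilon_0-3\epsilon)<\agw\cdot\tfrac12(D+1)(1+\beta),
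\]
which is a contradiction.
\end{proof}

\subsection{The Reduction}

A Unique Games instance is a bipartite graph on $U\cup U'$ with a permutation $\pi_{ua}$ of $[R]$ for each edge $ua$. A labeling $\ell$ satisfies the edge if $\pi_{ua}(\ell(a))=\ell(u)$. The conjecture \cite{Khot} states that for each $\eta>0$ there is an $R$ for which it is NP-hard to decide whether the best labeling satisfies a fraction at least $1-\eta$ or at most $\eta$ of the edges. Random vertices $u\in U$ are drawn in proportion to their degrees.

For a function on a product space, the degree-$d$ influence of coordinate $i$ is the sum of its squared Fourier coefficients on sets of size at most $d$ that contain $i$. We use the invariance principle in the following form.

\begin{theorem}[\cite{Mos,IM}]\label{thm:inv}
Fix $\zeta>0$ and finitely many full-support distributions on tuples of signs, with means in a finite set $B_0\subset B$. There are $d$ and $\tau>0$ such that the following holds for every $R$. Let $f_b:\{\pm1\}^R\to[-1,1]$, $b\in B_0$, have all degree-$d$ influences at most $\tau$ under the product measure of mean $b$. Then some Gaussian strategy has the following property, for each of the distributions $\mathcal D$ and each set $I$ of its coordinates. The mean product of its outputs in $I$ is within $\zeta$ of $\E\prod_{i\in I}f_{b_i}(y_i)$, where $(y_i)\sim\mathcal D^{\otimes R}$.
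\end{theorem}

The cited results give $[-1,1]$-valued functions $g_b$, namely the truncated multilinear expansions of slightly noised versions of the $f_b$. To obtain signs, add one coordinate $z_0$ and output $\sgn(g_b+1-2\{jz_0\})$, where braces denote the fractional part. The added column has a density, so its fractional parts converge in law to independent uniform variables as $j\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
It suffices to treat $k=1$. For larger $k$, add $k-1$ disjoint stars with $|E|+k$ leaves each. When these are fully cut, the adversary must fail all their centers, so the optimum is unchanged.

\emph{Construction.} We compose with long codes as in \cite{KKMO}. Take the tests of Lemma~\ref{lem:gap}. Let $B_0$ be the set of means they use, let $\lambda_0$ be the weight of the satellite test, and let $T=\sum_i\lambda_i\tar_i$. Given a Unique Games instance, put
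\[
V_0=U'\times B_0\times\{\pm1\}^R,\qquad n_0=|V_0|,\qquad m=n_0^6.
\]
We may assume that $n_0$ is large. The \emph{core} vertices are $V_0\times[n_0^4]$. To \emph{query} $(u,b,x)$, choose a random neighbor $a$ of $u$ and a random $j\in[n_0^4]$, and return $(a,b,x\circ\pi_{ua},j)$. All queries use fresh randomness. For test $i$, perform $\lfloor\lambda_im\rfloor$ independent trials, as follows.
\begin{itemize}
\item \emph{Pair test $c=(b,b',\rho)$.} Draw $u$, and draw strings $x,x'$ whose coordinate pairs are independent with the law of $c$. Join the queries $(u,b,x)$ and $(u,b',x')$.
\item \emph{Product test.} Independently draw $u,u'$ and strings $x,x'$ with independent coordinates of means $\sqrt\beta$ and $-\sqrt\beta$. Join the queries $(u,\sqrt\beta,x)$ and $(u',-\sqrt\beta,x')$.
\item \emph{Satellite test.} Draw $u$, and draw strings $x,y_1,\dots,y_D$ coordinatewise as in the definition of the satellite distribution. Create a new vertex, called a satellite. Join it to the $D$ queries $(u,-\beta^2,y_i)$ and to a single common hub.
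\end{itemize}
Finally, add a disjoint decoy star with $m'=\lfloor\lambda_0m(1+\beta)/2\rfloor$ leaves. The finitely many distributions of strings can be replaced by rational approximations, with an arbitrarily small effect on the estimates below.

A query hits any given vertex with probability at most $n_0^{-4}$. So the expected number of loops and repeated edges is $O(n_0^4)$. With high probability there are $o(m)$ of them, and all core degrees are $o(m)$. We delete them to obtain a simple graph. This changes all values by $o(m)$, so we analyze the graph before the deletion.

\emph{Completeness.} Let $\ell$ satisfy a $1-\eta$ fraction of the edges. Put $(a,b,x,j)$ on side $x_{\ell(a)}$. Put the satellite drawn with $u$ and $x$ on side $x_{\ell(u)}$, and the hub on side $-1$. Cut all edges of the decoy. A trial of test $i$ contributes $\tar_i-O(\eta)$ crossing edges in expectation. With high probability the cut has at least $(T-O(\eta)-o(1))m+m'$ edges, and the hub meets $m'+o(m)$ of them. No vertex meets more than $m'+o(m)$. Hence the optimum is at least $(T-O(\eta)-o(1))m$.

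\emph{Soundness.} Suppose that no labeling satisfies more than an $\eta$ fraction of the edges, and consider any cut. Let $Q$ count its crossing edges that avoid the hub and the decoy, and let $Q'$ count those at the hub. Failing one of the two centers shows that
\begin{equation}\label{eq:cap}
\varphi\le Q+\min\{Q',m'\}.
\end{equation}
For a satellite, let $\Sigma$ be the sum of the sides of its $D$ queries, an odd number. Moving the satellite from side $\sgn\Sigma$ to the other side raises $Q$ by at least $1$ and lowers $Q'$ by at most $1$. So in bounding the right side of \eqref{eq:cap}, we may assume that each satellite is on side $-\sgn\Sigma$. It then contributes $(D+|\Sigma|)/2$ to $Q$. Also, $Q'\le\frac12(\lambda_0m+|\sum\sgn\Sigma|)$, where the sum is over the satellites.

There are $2^{n_0^5}=2^{o(m)}$ assignments to the core. By Hoeffding's inequality and a union bound, with high probability the following averages are within $o(1)$ of their expectations for all of them: the fraction of crossing edges in each pair or product test, the average of $|\Sigma|$, and the average of $\sgn\Sigma$.

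Fix an assignment to the core. Let $f_{a,b}(x)$ be the average side of $(a,b,x,j)$ over $j$, and let $f_{u,b}(x)=\E_af_{a,b}(x\circ\pi_{ua})$. Given $u$ and the strings, the sides of the queries are independent, with means given by the $f_{u,b}$. Take $d$ and $\tau$ from Theorem~\ref{thm:inv}. Call $u$ \emph{bad} if some $f_{u,b}$ has a coordinate $i$ of degree-$d$ influence above $\tau$, and label $u$ with such an $i$.

By convexity, for at least a $\tau/2$ fraction of the neighbors $a$ of a bad $u$, the coordinate $\pi_{ua}^{-1}(i)$ has degree-$d$ influence at least $\tau/2$ on $f_{a,b}$. Each $a$ has at most $2d|B_0|/\tau$ such influential coordinates over all $b$. Label it with a random one. This satisfies an expected fraction of at least $\Pr[u\text{ bad}]\,\tau^2/(4d|B_0|)$ of the edges. So $\Pr[u\text{ bad}]\le\zeta$ when $\eta$ is small enough.

For each $u$ that is not bad, take the profile of the strategy given by Theorem~\ref{thm:inv}. For bad $u$, take any profile. Let $P$ be the law of the profile of a random $u$. The quantities $|\Sigma|$ and $\sgn\Sigma$ are fixed multilinear polynomials in $D$ signs, so their expectations are within $O(\zeta)$ of $\bar A$ and $\bar M$. Likewise, the edge of a pair or product trial crosses with probability within $O(\zeta)$ of the value of that test. Now \eqref{eq:cap} and Lemma~\ref{lem:gap} give
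\[
\varphi\le\Bigl(\sum_i\lambda_i\val_i(P)+O(\zeta)+o(1)\Bigr)m\le\bigl((\agw-2\delta_0)T+O(\zeta)+o(1)\bigr)m.
\]
The hidden constants depend only on the tests. Choose $\zeta$ and then $\eta$ small enough. An $(\agw-\delta_0)$-approximation then distinguishes the two cases with high probability.
\end{proof}

\section{A Lower Bound for Many Faults}\label{sec:range}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Given a 3-CNF formula, create an even cycle $C_i$ for each variable $i\ge1$, and one more even cycle $C_0$. Call the vertices of each cycle alternately even and odd. Each clause reserves one even and one odd vertex on $C_0$ and on the cycle of each of its variables. The reserved vertices are distinct and pairwise nonadjacent. Cycles of linear total length suffice.

For each clause, let $g$ and $g'$ be its even and odd vertices on $C_0$. Add four new vertices, forming paths $g,p,c$ and $g',p',c'$. For each literal, with reserved vertices $l$ and $l'$, add the edges $cl$ and $c'l'$. Here $l$ is the odd vertex if the literal is positive and the even vertex otherwise. The number $n$ of vertices is even, and we set $k=n/2-1$.

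Suppose that a cut has $\varphi\ge2$. Both sides have $n/2$ vertices, since otherwise the smaller side could be failed. Failing all but one vertex of a side shows that every vertex meets at least two crossing edges. In particular, all edges at vertices of degree two cross. So each cycle is cut alternately, and $c$ is on the side of $g$. Declare variable $i$ true if the even vertices of $C_i$ and $C_0$ are on the same side. Then $cl$ crosses exactly when its literal is true. Since $c$ needs a second crossing edge, every clause is satisfied.

Conversely, a satisfying assignment defines such a cut. We claim that for every edge $e$, the crossing edges contain a perfect matching that avoids $e$. We may use all edges $pc$ and $p'c'$, with either perfect matching of each cycle. This handles every $e$ other than $pc$ and $p'c'$. To avoid these two for one clause, use $gp$, $g'p'$, $cl$ and $c'l'$ for a true literal. An even cycle with one even and one odd vertex removed still has a perfect matching, so the claim holds. Since $k$ vertices cannot cover a perfect matching, at least two crossing edges survive any $k$ faults.

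Thus, on a satisfiable formula, any ratio above $1/2$ yields a cut with $\varphi\ge2$, and hence a satisfying assignment. As $k$ is linear in the size of the formula, the second statement follows from the sparsification lemma \cite{IPZ}.
\end{proof}

Padding with isolated vertices shows that, under the same hypothesis, no polynomial time algorithm with ratio above $1/2$ can handle $\omega(\log n)$ faults.

\section{Discussion}

Under the assumptions of Theorem~\ref{thm:hard}, the best ratio for every fixed $k\ge1$, with or without weights, lies between $0.87803$ and $\agw-\delta_0$. We have not determined it, and we do not know whether it depends on $k$ or on the presence of weights. A first step would be a quantitative version of Theorem~\ref{thm:rigid}. On the algorithmic side, $r_0$ was designed for a different problem, and a distribution over rounding functions tailored to Lemma~\ref{lem:transfer} may do better.

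It also remains open whether the factor $2^{O(k\log k)}$ in the running time can be reduced to $2^{O(k)}$, which would match Theorem~\ref{thm:range}.

\end{document}
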